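\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Shape Dependence of the Critical Three-Dimensional Ising Model:\\
Sharp Bounds on the Binder Parameter and a Proof of the Single-Peak Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The critical Ising model on periodic simple cubic lattices of arbitrary
rectangular shape is treated by rigorous methods. For the size
$L_1\times L_1\times aL_1$ we prove that the Binder parameter lies between two
positive constant multiples of $\min(a^2,1/a)$, uniformly in $L_1$ and $a$.
We find the leading deviation of the magnetization distribution from a Gaussian,
and prove that the distribution has exactly one peak whenever $a$ lies outside a
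fixed interval, whatever the size. For the layered square lattice with $s$
periodic layers, we prove that the correlation length at the bulk critical
temperature is of order $s$, and we bound the shift of the critical temperature
from below. The proofs combine correlation inequalities with two recently
established estimates for the infinite lattice. No scaling hypothesis is used.
\end{abstract}

\maketitle

\section{Introduction}

Finite-size scaling (FSS) describes large critical systems by functions that no
longer depend on the size \cite{fisher}. These functions are universal only after
the boundary conditions and the shape have been fixed \cite{pf}. Their dependence
on the shape is therefore part of the critical behavior.

In two dimensions (2D) this dependence is well understood. For percolation it is
tied to the number of spanning clusters \cite{hl,aiz97}. For the Ising model, the
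Binder parameter $g$ \cite{binder} has been calculated on strips and rectangles
\cite{bd,kb}, and the limiting density of the magnetization has been analyzed
rigorously \cite{cgn,density}.

In three dimensions (3D), Kaneda, Okabe and Kikuchi \cite{kok} simulated periodic
$L_1\times L_1\times aL_1$ lattices. They observed that the critical value of $g$
falls towards zero for both large and small $a$, and that the two peaks of the
magnetization distribution merge into one. They also related small $a$ to the
layered square lattice, whose critical temperatures had been estimated in
Ref.~\cite{koi}. Wei {\it et al.} \cite{wsys} have recently simulated much larger
layered systems. The usual explanation of such data is that a system with shortest
side $s$ consists of nearly independent cubes of side $s$. This presupposes that
the correlation length at the bulk critical temperature is of order $s$, a property
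which is predicted to fail above four dimensions \cite{bz}.

On the rigorous side, Liu, Panis and Slade \cite{lps} bounded $g$ from below on
periodic cubes in more than four dimensions, slightly above the critical
temperature. In 3D, Duminil-Copin and Panis \cite{dp} proved that the bubble diagram
diverges. Huang \cite{huang} and Chang, Liu, Ma and Xu \cite{clmx} have now bounded
its growth in their work on non-Gaussian scaling limits, and Li, Mei and Xia
\cite{lmx} have deduced hyperscaling relations from this bound. These estimates
concern the infinite lattice and cubes with a boundary. Shape effects, in contrast,
are decided at distances larger than the shortest period. We know of no earlier proof
that $g$ vanishes with the anisotropy uniformly in the size, or that the
distribution has a single peak.

In this paper we prove both statements for all rectangular shapes, and we determine
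$g$ up to constant factors. The main step is to show that the shortest period
generates a correlation length of its own order.

Section II defines the quantities and lists the known results that we use.
Section III contains the theorems and their proofs. Section IV discusses them and
says what remains open.

\section{Finite-size scaling}

The spins $\sigma_x=\pm1$ have the weight
$\exp(K\sum_{xy}\sigma_x\sigma_y+h\sum_x\sigma_x)$, where $xy$ runs over
nearest-neighbor bonds and $K=1/T$. Unless stated otherwise, $h=0$ and $T$ is the
critical temperature $T_c$ of $\mathbb Z^3$. A {\it periodic lattice} has sides
$L_1,L_2,L_3\ge3$. We put
\begin{equation}
s=\min_iL_i,\qquad V=L_1L_2L_3,\qquad N=V/s^3 .
\end{equation}
For $L_1\times L_1\times aL_1$ we have $N=\max(a,a^{-2})$. The distance $|x|$ from
the origin is measured in the maximum norm, taking the periods into account.
The positive constants $c,C$, and those implied by $\lesssim$, $\gtrsim$ and
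$\asymp$, depend on neither the size nor the shape.

Let $M=\sum_x\sigma_x$, $m=M/V$ and $\Delta^2=\av{M^2}$, and let $P(k)$ be the
probability that $M=k$. The allowed values of $k$ are spaced by 2. The Binder
parameter and the scaled distribution function are
\begin{equation}
g=\frac12\Bigl(3-\frac{\av{m^4}}{\av{m^2}^2}\Bigr),\qquad
p(\tilde m)=\frac\Delta2P(k)\quad\text{at }\tilde m=\frac k\Delta .
\end{equation}
The FSS functions at $T_c$ are their limits at fixed shape. Our estimates hold for
the finite lattices themselves.

{\it Estimates on $\mathbb Z^3$.} For real $r\ge0$ let $G(r)$ be the critical
correlation of two spins at distance $\lfloor r\rfloor$ along an axis, and put
$v(r)=r^3G(r)^{1/2}$. Let $\mu(r;T)$ be $\av{\sigma_0}$ when all spins with $|x|>r$
are fixed to $+1$, and write $\mu(r)=\mu(r;T_c)$. Let $m_\infty(h)$ be the bulk
magnetization at $T_c$ in a field $h>0$. For integers $r\ge1$,
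\begin{gather}
B_r:=\sum_{|x|\le r}\av{\sigma_0\sigma_x}_{\mathbb Z^3}^2\lesssim r^3G(r)^2,
\label{bubble}\\
\mu(r)\asymp m_\infty\bigl(1/v(r)\bigr)\asymp G(r)^{1/2}.
\label{hyper}
\end{gather}
Equation (\ref{bubble}) is due to Refs.~\cite{huang,clmx}; we quote it in the form
(UB) of Ref.~\cite{lmx}. Equation (\ref{hyper}) is contained in Proposition 1.3 of
Ref.~\cite{lmx}. These are the only results of recent preprints on which our proofs
depend.

The Messager--Miracle-Sol\'e (MMS) inequalities \cite{mms} state that $G$ is
nonincreasing and that $G(\|x\|_1)\le\av{\sigma_0\sigma_x}_{\mathbb Z^3}\le G(|x|)$.
With Eq.~(\ref{bubble}) and the Schwarz inequality they give $B_r\asymp r^3G(r)^2$ and
$\chi_r:=\sum_{|x|\le r}\av{\sigma_0\sigma_x}_{\mathbb Z^3}\asymp r^3G(r)$.
For $r\le R$ we have $B_r\le B_R$, and $\chi_R/R^2\lesssim\chi_r/r^2$ by
Theorem 5.6 of Ref.~\cite{adc}. Hence
\begin{equation}
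(r/R)^{3/2}\lesssim G(R)/G(r)\lesssim r/R\qquad(1\le r\le R).
\label{reg}
\end{equation}
The left inequality extends to all $0<r\le R$, and so
$1\lesssim v(R)/v(r)\le(R/r)^3$. Since $m_\infty$ is increasing, concave and at most 1,
its estimate in Eq.~(\ref{hyper}) extends to all real $r>0$.

{\it General inequalities.} We use the Griffiths and FKG inequalities freely.
On a finite ferromagnetic graph in zero field, the fourth cumulant satisfies
\cite{aiz82}
\begin{equation}
0\le-U_4(x_1,x_2,x_3,x_4)\le
2\av{\sigma_{x_1}\sigma_{x_2}}\av{\sigma_{x_3}\sigma_{x_4}} .
\label{u4}
\end{equation}
Ding, Song and Sun \cite{dss} proved that, for site-dependent fields $f$ of arbitrary
signs and $b\ge0$,
\begin{gather}
\av{\sigma_x}_{f+b}-\av{\sigma_x}_{f-b}\le2\av{\sigma_x}_b ,
\label{dss1}\\
\av{\sigma_x\sigma_y}_f-\av{\sigma_x}_f\av{\sigma_y}_f\le\av{\sigma_x\sigma_y}_0 .
\label{dss2}
\end{gather}
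Finally, the Lee--Yang theorem gives \cite{newman}
\begin{equation}
\psi(z):=\ln\av{e^{zM}}=\sum_j\ln(1+z^2/\alpha_j^2),\qquad
0<\alpha_1\le\alpha_2\le\cdots,
\end{equation}
so that
\begin{equation}
\Delta^2=2\sum_j\alpha_j^{-2},\qquad
g\Delta^4=6\sum_j\alpha_j^{-4},\qquad
\psi''(h)\le\frac{\psi'(h)}h=\sum_j\frac2{h^2+\alpha_j^2}\le\Delta^2 .
\label{ly}
\end{equation}
At $h=0$ we read $\psi'(h)/h$ as $\Delta^2$.

\section{Results}

We begin with the Binder parameter.

\begin{theorem}
On every periodic lattice at $T_c$,
\begin{equation}
g\asymp\frac1N,\qquad \av{m^2}\asymp\frac{G(s)}N .
\end{equation}
In particular, $g\asymp\min(a^2,1/a)$ for the size $L_1\times L_1\times aL_1$.
\end{theorem}

The second theorem describes the whole distribution.

\begin{theorem}
(a) On every periodic lattice at $T_c$, uniformly in the allowed values of $\tilde m$,
\begin{equation}
p(\tilde m)=\frac{e^{-\tilde m^2/2}}{\sqrt{2\pi}}
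\Bigl[1-\frac g{12}\bigl(\tilde m^4-6\tilde m^2+3\bigr)\Bigr]+O(N^{-3/2}).
\label{edge}
\end{equation}
(b) There is an absolute constant $N_0$ such that, if $N\ge N_0$, then $P(k)$ is a
strictly decreasing function of $|k|$ on the whole range of allowed values.
\end{theorem}

The origin of both results is the following estimate.

\begin{proposition}
On every periodic lattice at $T_c$,
\begin{equation}
\sum_x\av{\sigma_0\sigma_x}\,e^{c|x|/s}\lesssim s^3G(s).
\label{gap}
\end{equation}
\end{proposition}

We prepare three lemmas and then prove the proposition and the two theorems.
The layered square lattice is treated last.

\subsection{Three lemmas}

The first lemma compares a graph with a double cover. Take two copies
$\sigma,\sigma'$ of a ferromagnet on a finite graph, with couplings $K$ and fields
$h_x\ge0$. On a chosen set $F$ of bonds, replace
$\sigma_x\sigma_y+\sigma'_x\sigma'_y$ by $\sigma_x\sigma'_y+\sigma'_x\sigma_y$.
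Denote the resulting expectation by $\av{\cdot}^F$. If $F$ consists of the bonds
crossing one plane of a periodic lattice, this doubles one period.

\begin{lemma}
We have $\av{\sigma_x}\le\av{\sigma_x}^F$. In zero field,
$\av{\sigma_x\sigma_y}\le\av{\sigma_x\sigma_y}^F+\av{\sigma_x\sigma'_y}^F$.
\end{lemma}

Covering inequalities are known for partition functions \cite{ruozzi} and for
two-point functions \cite{lps,watanabe}. We give a proof that includes the field.

{\it Proof.} Put $\zeta=(\sigma+\sigma')/2$ and $\zeta'=(\sigma-\sigma')/2$, and let
$U=\{x:\zeta_x\ne0\}$. A bond contributes $2K(\zeta_x\zeta_y\pm\zeta'_x\zeta'_y)$,
with the minus sign on $F$. Given $U$, therefore, $\zeta$ is a ferromagnet on $U$
with couplings $2K$ and fields $2h_x$, and $\zeta'$ is an independent zero-field model
on $U^c$.

For $F=\emptyset$ the set $U$ has the weight $Z_UZ'_{U^c}$, the product of the two
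partition functions. For $x\notin U$ the ratio
\[
Z_{U\cup\{x\}}/Z_U=\Bigl\langle2\cosh\Bigl(2h_x+2K\sum_{y\in U,\,y\sim x}\zeta_y\Bigr)\Bigr\rangle_U
\]
increases with $U$ by the Griffiths inequalities. Thus $Z_U$ satisfies the FKG lattice
condition. So does $Z'_{U^c}$, since this condition is preserved under complementation.

For general $F$ the weight is multiplied by $Z'^F_{U^c}/Z'_{U^c}$. In the
Fortuin--Kasteleyn representation on $U^c$, this factor is the probability that no open
cycle contains an odd number of bonds of $F$. The event is decreasing and the free
random-cluster measure increases with the graph, so the factor increases with $U$.
The conditional expectations of $\zeta_x$ and $\zeta_x\zeta_y$ also increase with $U$.
By FKG, their averages are at least as large for $F$ as for $\emptyset$. In view of the
symmetry $\sigma\leftrightarrow\sigma'$, these are the two assertions. $\square$

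Consider the ball $|x|\le r$, with plus spins outside, in a periodic lattice or in the
layered lattice $\mathbb Z_s\times\mathbb Z^2$. It is a product of intervals and
circles. Double the circles until they are longer than $2r+1$, and then fix all spins
outside the cube of radius $r$ to $+1$. Each step increases $\av{\sigma_0}$, which was
therefore at most $\mu(r;T)$. Fixing all spins outside two such balls, we obtain at any
temperature
\begin{equation}
\av{\sigma_0\sigma_x}\le\mu(r;T)^2\qquad(|x|\ge2r+2).
\label{twoball}
\end{equation}
The same doubling applies to the whole periodic lattice in a field, where we may let
$r\to\infty$. At $T_c$ we conclude, using Eqs.~(\ref{hyper}) and (\ref{reg}), that
\begin{equation}
\av{\sigma_0\sigma_x}\lesssim G(|x|),\qquad \psi'(h)\le Vm_\infty(h).
\label{apriori}
\end{equation}
The first bound holds even for $|x|\gg s$.

The second lemma replaces Simon's inequality \cite{simon}, whose sum over the sites of a
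separating surface would cost a power of $s$. Chang {\it et al.} \cite{clmx} use a
compensating field on a separator, and the idea of changing the couplings at fixed spin
means is taken from Li, Mei and Xia \cite{lmx}. We use a quadratic version of their device.

\begin{lemma}
Let the sites of a finite zero-field ferromagnet be partitioned into
$\Omega_1,S,\Omega_2$, with no bond between $\Omega_1$ and $\Omega_2$. Let
$X_i=\sum_{x\in\Omega_i}f_x\sigma_x$ with $f_x\ge0$. If a linear combination $Y$ of spins
satisfies $\av{Y\sigma_x}\ge\av{(X_1+X_2)\sigma_x}$ for all $x\in S$, then
\begin{equation}
2\av{X_1X_2}\le\av{Y^2}.
\end{equation}
\end{lemma}

{\it Proof.} Put $X=X_1+X_2$, $f=0$ on $S$, and $u_x=\av{(X-Y)\sigma_x}$. The set
$\Omega_+=\{x:u_x>0\}$ does not meet $S$. Let $\Gamma$ be the positive definite matrix
$\av{\sigma_x\sigma_y}$. We vary the couplings while keeping the vector $u$ fixed.
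With $q=\Gamma^{-1}u$,
\begin{equation}
\frac{\partial}{\partial K_{xy}}\,u\cdot\Gamma^{-1}u
=-2u_xu_y-\sum_{i,j}q_iq_jU_4(i,j,x,y)\ge-2u_xu_y .
\end{equation}
Indeed, the sum is the second derivative at $\epsilon=0$ of the covariance of $\sigma_x$
and $\sigma_y$ in the field $\epsilon q$, and it is nonpositive by Eq.~(\ref{dss2}).

Now lower to zero all couplings between $\Omega_+$ and its complement, and call the final
matrix $\Gamma_0$. These bonds have $u_xu_y\le0$. Hence
\[
\av{(X-Y)^2}=u\cdot\Gamma^{-1}u\ge u\cdot\Gamma_0^{-1}u
\ge2u\cdot f^+-f^+\cdot\Gamma_0f^+ .
\]
The last inequality holds for any vector $f^+$, and we take the restriction of $f$ to
$\Omega_+$. Then $u\cdot f^+\ge u\cdot f=\av{X(X-Y)}$. In the final graph no path joins
$\Omega_+\cap\Omega_1$ to $\Omega_+\cap\Omega_2$, so the Griffiths inequalities give
$f^+\cdot\Gamma_0f^+\le\av{X_1^2}+\av{X_2^2}$. Substituting, we obtain
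$\av{Y^2}\ge\av{X^2}-\av{X_1^2}-\av{X_2^2}$. $\square$

The third lemma says that no boundary condition can suppress the fluctuations of a cube.

\begin{lemma}
Fix $C_0>0$. There is $c_0>0$ with the following property. Let $Q$ be a cube of $r^3$
sites at $T_c$, with arbitrary fixed boundary spins and a field $|h|\le C_0/v(r)$.
Then its magnetization $M_Q$ satisfies
\begin{equation}
{\rm Var}\,M_Q\ge c_0v(r)^2,\qquad
|\av{e^{itM_Q}}|\le e^{-c_0t^2v(r)^2}\quad\text{for }|t|\le c_0/v(r).
\end{equation}
\end{lemma}

{\it Proof.} Write $v=v(r)$ and $X=(M_Q-\av{M_Q}_h)/v$. By Eq.~(\ref{dss2}), the variance
of $M_Q$ is at most $r^3\chi_r\lesssim v^2$ in every real field. Integrating twice in the
field gives
\begin{equation}
1\le\av{e^{\lambda X}}_h\le e^{C\lambda^2}\qquad(\lambda\in\mathbb R).
\label{subg}
\end{equation}
In particular $\av{|X|^3}_h\lesssim1$. By Taylor's formula it suffices to prove
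$\av{X^2}_h\gtrsim1$. For bounded $r$ this follows from compactness, so let $r$ be large.

Call $x$ central if the ball of radius $\lfloor r/4\rfloor$ about $x$ lies in $Q$.
There are at least $r^3/8$ such sites. Take $H=1/v(\delta r)$, and let the superscripts
$\pm$ denote plus and minus boundary spins. For central $x$, Eqs.~(\ref{dss1}),
(\ref{hyper}) and (\ref{reg}) give
\[
\av{\sigma_x}^-_H\ge\av{\sigma_x}^+_H-2\av{\sigma_x}^+_0
\ge m_\infty(H)-2\mu(\lfloor r/4\rfloor)
\ge(c\delta^{-1/2}-C)\,G(r)^{1/2},
\]
provided $\delta r\ge1$. Fix $\delta$ so that the last bracket is at least 1.

For the given boundary spins, raising the field from $-H$ to $H$ raises every spin mean,
and it raises a central one by at least $2\av{\sigma_x}^-_H$. Thus
$\av{M_Q}_H-\av{M_Q}_{-H}\ge v/4$. For one of the two bounded numbers
$\lambda=(\pm H-h)v$ we then have
\[
\frac18\le\frac{|\av{Xe^{\lambda X}}_h|}{\av{e^{\lambda X}}_h}
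\le\av{X^2}_h^{1/2}\av{e^{2\lambda X}}_h^{1/2}.
\]
Equation (\ref{subg}) completes the proof. $\square$

For $1\le r\le s-1$, a periodic lattice contains at least $V/(64r^3)$ cubes of side $r$
separated by layers of spins. Given the other spins, these cubes are independent.
Write $\Delta_h^2=\psi''(h)$ and $\phi_h(t)=\av{e^{it(M-\av M_h)}}_h$. For $h$ and $t$
as in Lemma 3, we obtain
\begin{equation}
\Delta_h^2\gtrsim\frac V{r^3}v(r)^2,\qquad
|\phi_h(t)|\le\exp\Bigl[-c\frac V{r^3}t^2v(r)^2\Bigr].
\label{blocks}
\end{equation}

\subsection{Decay of correlations}

We prove Proposition 1. Write $x=(z,y)$, where $z\in\mathbb Z_s$ runs along a shortest
side and $y$ is two-dimensional. Introduce the column spins
$\tau_y=s^{-1}\sum_z\sigma_{(z,y)}$, the ring $S_r=\{y:|y|=r\}$, and
$Y_0=\sum_{y\in S_r}\tau_y$.

Consider either a periodic lattice or a free box of the layered lattice, large enough to
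contain the ring. For $|y|>r$ put
\[
b_0=\max_{y'\in S_r}\av{\tau_0\tau_{y'}},\qquad
b_y=\max_{y'\in S_r}\av{\tau_y\tau_{y'}},\qquad
d=\min_{y'\in S_r}\av{Y_0\tau_{y'}}.
\]
We apply Lemma 2 with $S=\mathbb Z_s\times S_r$, $X_1=\tau_0/b_0$, $X_2=\tau_y/b_y$ and
$Y=2Y_0/d$. Its hypothesis holds by translation invariance in $z$. The result is
\begin{equation}
\av{\tau_0\tau_y}\le\theta_r\max_{y'\in S_r}\av{\tau_{y'}\tau_y},\qquad
\theta_r=\frac{2b_0\av{Y_0^2}}{d^2}.
\label{ring}
\end{equation}

This inequality passes to the layered lattice, taken as the limit of free boxes. There
we put
\[
w(k)=\av{\tau_0\tau_{(k,0)}},\qquad A(r)=\sum_{k=0}^rw(k).
\]
The MMS inequalities for the two infinite axes show that $w$ is nonincreasing and that
$\av{\tau_0\tau_y}\le w(|y|)$. Hence $b_0\le w(r)$. Every point of $S_r$ is the end of a
straight segment of length $r$ in $S_r$, so $d\ge A(r)$. The correlations of one point
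with the $2r+1$ points of any side of the ring sum to at most $2A(r)$. There are $8r$
points and four sides, so $\av{Y_0^2}\le64rA(r)$. Therefore
\begin{equation}
\theta_r\le128\,\frac{r\,w(r)}{A(r)} .
\label{theta}
\end{equation}

We claim that $\theta_r\le1/2$ for some $r$ of order $s$. For a cube $Q$ of side $s-1$,
Lemma 3 gives
\begin{equation}
s^6G(s)\lesssim\av{M_Q^2}\le s^4\sum_{|y|\le s}w(|y|)\le8s^5A(s),
\label{As}
\end{equation}
so $A(s)\gtrsim sG(s)$. Let $D\ge1$ be an integer and $R=2Ds+2$. By Eqs.~(\ref{twoball}),
(\ref{hyper}) and (\ref{reg}),
\begin{equation}
R\,w(R)\le4R\,\mu(Ds)^2\le C_1A(s),
\label{top}
\end{equation}
where $C_1$ depends on neither $D$ nor $s$. The spare factor 4 will be used later.

Suppose that $rw(r)>A(r)/256$ for all $s<r\le R$. Summing $w(r)>A(s)/(256r)$ gives
$A(R)\ge A(s)(\ln D)/256$. On the other hand, the supposition at $r=R$ and
Eq.~(\ref{top}) give $A(R)<256\,C_1A(s)$. We fix $D$ with $\ln D>256^2C_1$, which makes
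the two bounds contradictory. Thus $\theta_r\le1/2$ for some $s<r\le R$.

We return to the periodic lattice and multiply its two other sides by $2^n$. On the
layered lattice the plus state has magnetization at most $\inf_r\mu(r)=0$, so the Gibbs
state is unique. The correlations of the enlarged lattice therefore converge to those of
the layered lattice as $n\to\infty$. For large $n$, Eq.~(\ref{ring}) holds on the enlarged
lattice with the same $r$ and with $\theta_r\le2/3$.

On this lattice $W(k)=\max_{|y|\ge k}\av{\tau_0\tau_y}$ satisfies $W(k)\le\frac23W(k-r)$
for $k>r$. Also $W(s)\lesssim G(s)$ by Eq.~(\ref{apriori}). Hence
\begin{equation}
\av{\tau_0\tau_y}\lesssim G(s)\,e^{-2c|y|/s}\qquad(|y|\ge s).
\label{decay}
\end{equation}
The sites with $|y|\ge s$ thus contribute $O(s^3G(s))$ to Eq.~(\ref{gap}). By
Eqs.~(\ref{apriori}) and (\ref{reg}), the other sites contribute at most
$C\sum_{k\le s}(k+1)^2G(k)\lesssim s^3G(s)$. This proves Eq.~(\ref{gap}) on the enlarged
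lattice.

The enlarged lattice arises from the original one by $2n$ doublings. By Lemma 1, each
correlation $\av{\sigma_0\sigma_x}$ of the original lattice is at most the sum of the
correlations over the lifts of $x$. Every lift is at distance at least $|x|$ from the
origin. Proposition 1 follows. $\square$

\subsection{Binder parameter}

We prove Theorem 1. Write $v=v(s)$. Proposition 1 and Eq.~(\ref{blocks}) with $r=s-1$ give
\begin{equation}
\Delta^2\asymp Vs^3G(s)=Nv^2,
\label{var}
\end{equation}
which is the assertion about $\av{m^2}$.

For the upper bound on $g$, divide the two other sides into intervals of length between
$s$ and $2s$. This produces a 2D periodic array of at most $N$ cells. By Proposition 1, the
magnetizations of two cells at distance $j$ in the array have correlation at most
$Cv^2e^{-cj}$. Given four cells of diameter $j$, apply Eq.~(\ref{u4}) with $x_1$ and $x_2$ in
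the two most distant cells. The sum of $|U_4|$ over these cells is then at most
$Cv^4e^{-cj}$. There are at most $CN(j+1)^6$ such quadruples, so
\begin{equation}
2g\Delta^4=\sum|U_4|\lesssim Nv^4 .
\label{k4}
\end{equation}
With Eq.~(\ref{var}) this gives $g\lesssim1/N$.

For the lower bound take $h=1/v(\epsilon s)$. Equations (\ref{apriori}), (\ref{hyper}) and
(\ref{reg}) give
\[
\psi'(h)/h\lesssim V(\epsilon s)^3G(\epsilon s)\lesssim\epsilon^{3/2}\Delta^2 .
\]
Fix $\epsilon<1$ so small that $\psi'(h)/h\le\Delta^2/2$. By Eq.~(\ref{ly}),
\[
\frac{\Delta^2}2\le\Delta^2-\frac{\psi'(h)}h\le2h^2\sum_j\alpha_j^{-4}
=\frac{h^2g\Delta^4}3 .
\]
Since $1/h\ge\epsilon^3v$, we obtain $g\gtrsim v^2/\Delta^2\gtrsim1/N$. $\square$

\subsection{Magnetization distribution function}

We prove Theorem 2. Closeness to a Gaussian does not exclude small additional peaks, in
particular in the tails. We therefore center the distribution at each value of $k$ by a
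field and compute its second difference there. This method was used for independent
variables by Odlyzko and Richmond \cite{or}. Block estimates of the characteristic function
were used in 2D by Camia, Garban and Newman \cite{cgn}.

Let $h_0=6/T_c$ and $0\le h\le h_0$. Let $\ell$ be the largest integer in $[1,s-1]$ with
$hv(\ell)\le h_0$; it exists because $v(1)\le1$. Put $n=V/\ell^3\ge N$. Since
$v(r)\lesssim v(\ell)$ for $r\le\ell$, Eq.~(\ref{blocks}) holds for all such $r$ with one
choice of $C_0$. All estimates below are uniform in $h$.

We first show that
\begin{equation}
\Delta_h^2\asymp\frac{\psi'(h)}h\asymp n\,v(\ell)^2,\qquad
\rho\,\Delta_h\gtrsim N^{1/4},\quad\text{where }\rho=(h^2+\alpha_1^2)^{1/2}.
\label{varh}
\end{equation}
Equations (\ref{blocks}) and (\ref{ly}) give $nv(\ell)^2\lesssim\Delta_h^2\le\psi'(h)/h$.
If $\ell=s-1$, then $\psi'(h)/h\le\Delta^2\lesssim nv(\ell)^2$. Moreover
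$\alpha_1^{-4}\lesssim Nv(s)^4$ by Eqs.~(\ref{ly}) and (\ref{k4}), so
$\alpha_1\Delta_h\gtrsim N^{1/4}$. If $\ell<s-1$, then $h\asymp1/v(\ell)$. In this case
$\psi'(h)/h\le Vm_\infty(h)/h\lesssim nv(\ell)^2$ and $h\Delta_h\gtrsim n^{1/2}$.
This proves Eq.~(\ref{varh}).

For $|t|\le\rho/2$ we have $|h+it\pm i\alpha_j|\ge\frac12(h^2+\alpha_j^2)^{1/2}$, and hence
\[
|\psi'''(h+it)|\le32\sum_j(h^2+\alpha_j^2)^{-3/2}\le\frac{16}\rho\,\frac{\psi'(h)}h .
\]
In the variable $\omega=t\Delta_h$, Taylor's formula and Eq.~(\ref{varh}) give
\begin{equation}
\ln\phi_h(t)=-\omega^2/2+O(|\omega|^3N^{-1/4})\qquad(|\omega|\le cN^{1/4}).
\label{small}
\end{equation}

Next we show that
\begin{equation}
|\phi_h(t)|\le\exp[-c\min(\omega^2,|\omega|)]\qquad(|t|\le\pi/2).
\label{large}
\end{equation}
Let $r$ be the largest integer in $[1,\ell]$ with $|t|v(r)\le c_0$. If $r=\ell$,
Eqs.~(\ref{blocks}) and (\ref{varh}) give the bound $e^{-c\omega^2}$. If $r<\ell$, then
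$|t|v(r)\asymp1$, and Eq.~(\ref{blocks}) gives the bound $e^{-cV/r^3}$. This suffices because
\[
V/r^3=n(\ell/r)^3\ge n\,v(\ell)/v(r)\gtrsim n|t|v(\ell)\gtrsim|\omega| .
\]
If there is no such $r$, then $c_0\le|t|\le\pi/2$, and we use cubes consisting of one site.
The conditional mean $\bar\sigma$ of such a spin is bounded away from $\pm1$, and its
characteristic function has squared modulus $1-(1-\bar\sigma^2)\sin^2t\le e^{-c}$.
Thus $|\phi_h(t)|\le e^{-cV}$, which suffices because $\Delta_h\le V$.

For part (a) take $h=0$. Fourier inversion reads
\[
p(\tilde m)=\frac1{2\pi}\int_{|\omega|\le\pi\Delta/2}
\phi_0(\omega/\Delta)\,e^{-i\omega\tilde m}\,d\omega .
\]
By Eq.~(\ref{large}), $p$ is uniformly bounded, so we may assume that $N$ is large. The
numbers $e_j=(\alpha_j\Delta)^{-2}$ satisfy $\sum e_j=1/2$ and $\sum e_j^2=g/6$. Hence
$e_1\lesssim N^{-1/2}$ and $\sum e_j^3\lesssim N^{-3/2}$. For $|\omega|\le N^{1/8}$ it
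follows that
\[
\phi_0(\omega/\Delta)=\prod_j(1-e_j\omega^2)
=e^{-\omega^2/2}\Bigl[1-\frac g{12}\omega^4+O\bigl(N^{-3/2}(\omega^6+\omega^8)\bigr)\Bigr].
\]
By Eq.~(\ref{large}), larger $|\omega|$ contribute $O(e^{-cN^{1/8}})$. Integration gives
Eq.~(\ref{edge}).

For part (b), first let $k$ be an allowed value with $0\le k\le V\tanh h_0$. Since
$\av M_{h_0}\ge V\tanh h_0$, we can choose $h\in[0,h_0]$ with $\av M_h=k$. The distribution
$P_h(j)\propto e^{hj}P(j)$ in this field satisfies
\[
P_h(k+2)+P_h(k-2)-2P_h(k)
=-\frac4\pi\int_{-\pi/2}^{\pi/2}\phi_h(t)\sin^2t\,dt
=-\frac4{\pi\Delta_h^3}\bigl[\sqrt{2\pi}+o(1)\bigr].
\]
Here we used Eqs.~(\ref{small}) and (\ref{large}) and $\Delta_h\gtrsim N^{1/2}$. The error
tends to zero as $N\to\infty$, uniformly in $k$ and in the lattice. For $N\ge N_0$ the second
difference is therefore negative, and so $P_h(k+2)P_h(k-2)<P_h(k)^2$. The field cancels from
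this inequality, leaving
\begin{equation}
P(k+2)P(k-2)<P(k)^2 .
\end{equation}
By the symmetry $P(k)=P(-k)$, this gives $P(k+2)<P(k)$ at the smallest allowed $k\ge0$.
Induction extends it to all $k\le V\tanh h_0$.

Finally let $V\tanh h_0<k\le V-2$. Flipping one spin multiplies the weight by at most
$e^{2h_0}$. Counting the flips from $M=k$ to $M=k+2$ in two ways, we find
\[
\frac{P(k+2)}{P(k)}\le e^{2h_0}\,\frac{V-k}{V+k+2}<1 .
\]
This completes the proof. $\square$

\subsection{Layered square lattice}

Let $T_{cs}$ be the critical temperature of $\mathbb Z_s\times\mathbb Z^2$. The
susceptibility in the free state is finite exactly for $T>T_{cs}$ \cite{simon,abf}.
Define the correlation length at $T_c$ by $1/\xi_s=-\lim_{k\to\infty}k^{-1}\ln w(k)$.

\begin{theorem}
For all $s\ge3$, with the absolute constant $D$ fixed above,
\begin{equation}
\xi_s\asymp s,\qquad
T_c-T_{cs}\gtrsim\frac1{s^3G(s)}\gtrsim\frac1{s^2},\qquad
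\mu(Ds;T_{cs})>2\mu(Ds;T_c).
\label{layer}
\end{equation}
\end{theorem}

{\it Proof.} Reflection positivity in site and bond planes makes $w$ log-convex, so
$w(k+1)/w(k)$ increases to $e^{-1/\xi_s}$. Equation (\ref{decay}) passes to the layered
lattice and gives $\xi_s\lesssim s$. Together with Eqs.~(\ref{apriori}) and (\ref{reg}), it
also gives
\[
A(\infty)\lesssim s^{-1}\sum_{k\le s}(k+1)G(k)+sG(s)\lesssim sG(s).
\]
Log-convexity implies $\sum_{k\ge j}w(k)\le(1+\xi_s)w(j)$. We sum over $j$ and use
Eq.~(\ref{As}) to get
\[
s^2G(s)\lesssim\sum_k(k+1)w(k)\le(1+\xi_s)A(\infty).
\]
Hence $1+\xi_s\gtrsim s$. Comparison with a single chain gives $\xi_s\gtrsim1$, and the first
assertion follows.

On a periodic lattice, $U_4\le0$ implies $d\chi/dK\le6\chi^2$ for
$\chi=\sum_x\av{\sigma_0\sigma_x}$. By Proposition 1, $\chi$ therefore stays bounded for
$K-1/T_c\le c/[s^3G(s)]$, uniformly in the two long sides. Free boxes are subgraphs of such
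lattices, so the layered susceptibility is finite in this range. With Eq.~(\ref{reg}), this
proves the second assertion.

Suppose that the third assertion fails. Then Eq.~(\ref{twoball}) gives $w(R)\le4\mu(Ds)^2$
at $T_{cs}$. Since $T_{cs}<T_c$, the sum $A(s)$ is at least as large as at $T_c$. Thus
Eq.~(\ref{top}) holds at $T_{cs}$, and so $\theta_r\le1/2$ for some $r$. By Eq.~(\ref{ring})
the correlations decay exponentially, which contradicts the divergence of the susceptibility
at $T_{cs}$. $\square$

\section{Summary and Discussions}

We have proved that the critical Binder parameter of a periodic 3D Ising lattice is of order
$s^3/V$. For the lattices of Ref.~\cite{kok} it decays as $a^2$ in the 2D limit and as $1/a$
in the one-dimensional limit. For each fixed $a$ it stays away from zero as the size grows.
The distribution differs from a Gaussian at the same order, and it has a single peak for all
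sufficiently anisotropic shapes. Thus the trend seen in simulations of a few shapes and sizes
holds for all sizes, with rates that are sharp up to constants. It also holds for three
unequal sides.

Kaneda, Okabe and Kikuchi asked whether a flat shape $a_-<1$ and a long shape $a_+>1$ can have
the same FSS functions. By Theorem 1 this requires $a_+a_-^2\asymp1$. Conversely, if two shapes
have the same $g$ at $T_c$, Theorem 2(a) shows that their scaled distributions follow one curve
up to $O(g^{3/2})$. For large anisotropy this is much smaller than their distance from the
Gaussian, so a close numerical agreement would not by itself indicate an exact identity.

The last inequality of Eq.~(\ref{layer}) places $T_{cs}$ outside the bulk critical window at
the length $Ds$. If one assumes the usual scaling of $\mu(r;T)/\mu(r;T_c)$ in the variable
$(T_c-T)r^{1/\nu}$, it becomes $T_c-T_{cs}\gtrsim s^{-1/\nu}$, in agreement with the shift
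exponent used in Refs.~\cite{kok,koi}. This reading is conditional, whereas Eq.~(\ref{layer})
is not.

Our constants are not numerically useful, and we have not proved that the FSS functions converge.
We have also not proved the two-peak form near $a=1$, a matching upper bound on $T_c-T_{cs}$, or
the 2D Ising exponents at $T_{cs}$. These questions are left open.

\end{document}
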